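\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\en}{{\operatorname{en}}}
\newcommand{\dert}{\otimes^{\mathbb{L}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tH}{\widehat{H}}

\begin{document}

\title[Preprojective algebras and surface groups]{Preprojective algebras, fractionally Calabi-Yau algebras, and surface groups}
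\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that twisted fractionally Calabi-Yau algebras of global dimension at most two are fractionally Calabi-Yau, in every characteristic. In particular every ring-indecomposable $2$-representation finite algebra is fractionally Calabi-Yau, and its $3$-preprojective algebra is periodic. This settles the case $d=2$ of a question of Herschend and Iyama.

The proof reduces modulo large primes and uses a Frobenius map on Hochschild homology. We first use this map to remove the unipotent part of the twist. We then show that a semisimple twist of infinite order would give a covering whose group is virtually a surface group, and that the twist would be controlled by the orientation character of this group.
\end{abstract}

\maketitle

\section{Introduction}

The preprojective algebra of a Dynkin quiver is periodic: its minimal projective resolution as a bimodule repeats itself. The path algebra of such a quiver is fractionally Calabi-Yau: a power of the Serre functor of its derived category is a shift. These are two forms of one phenomenon, and both are classical \cite{bbk,my}.

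In higher Auslander-Reiten theory, the role of Dynkin quivers is played by the $d$-representation finite algebras. These are the algebras $\Lambda$ of global dimension $d$ which have a $d$-cluster tilting module. Both properties extend to this setting up to a twist by an algebra automorphism. Herschend and Iyama showed that a ring-indecomposable $\Lambda$ is twisted fractionally Calabi-Yau \cite{hi-cy}. The $(d+1)$-preprojective algebra $\Pi$ is self-injective \cite{io} and twisted periodic of period $d+2$, as was shown by Dugas \cite{dug} and, using $d$-almost split sequences, by Grant and Iyama \cite{gi}.

Can the twist be removed? Herschend and Iyama asked this in \cite[Remark 1.6(b)]{hi-cy}, both for $d$-representation finite algebras and for all twisted fractionally Calabi-Yau algebras of finite global dimension. Grant showed that the first question amounts to asking whether the Nakayama automorphism of $\Pi$ has finite order \cite{gr}. Chan, Darp\"o, Iyama, and Marczinzik showed that the second is equivalent to the periodicity conjecture of Erdmann and Skowro\'nski \cite{es} for trivial extension algebras \cite{cdim}. They observed that the answer is positive when the outer automorphism group is finite. No formal argument can remove twists in general, since Enomoto has recently disproved the periodicity conjecture \cite{en}. The simple modules in his example have period $4$, which is the period occurring for $d=2$.

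Our main result answers both questions in global dimension two.

\begin{thma}
Let $\Lambda$ be a finite dimensional algebra over a field, such that $\Lambda/\rad\Lambda$ is separable and $\gldim\Lambda\le2$. If $\Lambda$ is twisted fractionally Calabi-Yau, then it is fractionally Calabi-Yau.
\end{thma}

\noindent
There is no assumption on the characteristic, and the quiver of $\Lambda$ may have oriented cycles. By \cite{cdim}, it follows that the trivial extension of an algebra with separable top and global dimension at most two is periodic whenever it is twisted periodic. For preprojective algebras we obtain the following.

\begin{thmb}
Let $\Lambda$ be a ring-indecomposable $2$-representation finite algebra over an algebraically closed field, and $\Pi$ its $3$-preprojective algebra.
\begin{enumerate}[\rm(a)]
\item $\Lambda$ is fractionally Calabi-Yau.
\item The Nakayama automorphism of $\Pi$ has finite order up to inner automorphisms.
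\item $\Pi$ is periodic.
\end{enumerate}
\end{thmb}

\noindent
By \cite{hi-qp}, this applies to the Jacobi algebra of every self-injective quiver with potential which admits a cut. We do not settle the questions in global dimension three or more; see Remark \ref{rem:higher}.

The proof compares the Hochschild homology of $\Lambda$ with coefficients in $\Lambda^*$ and in its $p$th tensor power, in characteristic $p$. The comparison map (Proposition \ref{prop:frob}) is an elementary case of the noncommutative Cartier map of Kaledin \cite{ka}, and of the spectral sequence of Lipshitz and Treumann \cite{lt}; see also \cite{la,ns}. Using Frobenius to prove that a twist is torsion is an idea from the work of Pink and Roessler on line bundles \cite{pr}.

We choose $p$ such that the $p$th power of the Serre functor is its inverse, up to a shift and a twist. The Frobenius map then produces a nonzero class in second Hochschild cohomology. This class rules out unipotent twists (Proposition \ref{prop:unipotent}). A semisimple twist of infinite order comes from a grading, which we refine as far as possible. The group $\pi$ of the refined grading then has an invariant line in $H^2(\pi,k\pi)$, so it is virtually a surface group by a theorem of Bowditch \cite{bo}. Thus $\pi$ acts on this line by signs, and we obtain a congruence for the eigenvalues of the twist (Theorem \ref{thm:surface}). Finally, the relations of an algebra of global dimension two can be varied freely. This allows us to assume that the eigenvalues are rational, and the congruences force them to be $\pm1$.

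\section{Preliminaries}

We write $(-)^*$ for the dual over the ground field and $\Lambda^\en$ for the enveloping algebra. For a complex $M$ of bimodules, $M^{\otimes i}$ denotes the $i$th derived tensor power over the algebra. For an automorphism $\theta$, we write $M_\theta$ for $M$ with its right action twisted by $\theta$.

\subsection{Twisted fractionally Calabi-Yau algebras}

\begin{definition}
An algebra $\Lambda$ of finite global dimension is \emph{twisted fractionally Calabi-Yau} if there are integers $m\ge1$ and $n$, an automorphism $\phi$ called the \emph{twist}, and an isomorphism
\begin{equation}\label{eq:cy}
(\Lambda^*)^{\otimes m}\cong\Lambda_\phi[n]
\end{equation}
in the derived category of bimodules. It is \emph{fractionally Calabi-Yau} if we can take $\phi=1$.
\end{definition}

This agrees with the definition in terms of the Serre functor \cite[Proposition 4.3]{hi-cy}. We may replace $(m,n,\phi)$ by $(lm,ln,\phi^l)$, and we may change $\phi$ by an inner automorphism. So our aim is to show that a power of $\phi$ is inner. We will often use that
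\begin{equation}\label{eq:commute}
\Lambda_\theta\otimes_\Lambda\Lambda^*\cong\Lambda^*\otimes_\Lambda\Lambda_\theta
\end{equation}
for every automorphism $\theta$. In particular $\phi$ is central in the outer automorphism group.

Until Section \ref{ss:final}, $\Lambda$ is a basic ring-indecomposable algebra over an algebraically closed field $k$ with $\gldim\Lambda\le2$. We put $\delta=\dim_k\Lambda$ and $J=\rad\Lambda$, and we fix a complete set of orthogonal primitive idempotents $e_i$. In \eqref{eq:cy} we always arrange that $n$ is even and that $\phi$ fixes each $e_i$. The quiver of $\Lambda$ has no loops \cite{ig}, so $J$ is generated by the spaces $e_i\Lambda e_j$ with $i\ne j$.

\subsection{Gradings and coverings}

A \emph{grading} by a group $\pi$ is an algebra grading $\Lambda=\bigoplus_{g\in\pi}\Lambda_g$ with all $e_i\in\Lambda_1$. The ideal $J$ is then homogeneous. The nonzero spaces $e_i\Lambda_ge_j$ are the \emph{components} of the grading. The associated \emph{covering} is the algebra $A$ with orthogonal idempotents $e_x$, indexed by the pairs $x=(g,i)$, such that
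\[A=\bigoplus_{x,y}e_xAe_y\quad\mbox{and}\quad e_{(g,i)}Ae_{(h,j)}=e_i\Lambda_{g^{-1}h}e_j.\]
The group $\pi$ acts on $A$, and it permutes the $e_x$ freely. The grading is \emph{connected} if $A$ is ring-indecomposable. For the trivial group we have $A=\Lambda$.

All $A$-bimodules $M$ satisfy $M=\bigoplus e_xMe_y$. Graded $\Lambda$-bimodules correspond to $\pi$-equivariant $A$-bimodules, compatibly with derived tensor products. We write $A^*$ for the bimodule corresponding to $\Lambda^*$, and $J$ also for the radical of $A$. Put
\[S=\bigoplus_xke_x\quad\mbox{and}\quad\widehat A=\prod_xe_xAe_x.\]
The centre $Z(A)$ consists of the elements of $\widehat A$ commuting with $A$. \emph{Derivations} of $A$ are assumed to kill each $e_x$, so they preserve $J$. The \emph{inner} ones are the $\ad y=[y,-]$ with $y\in\widehat A$. Each $e_xAe_y$ has dimension at most $\delta$, so a nilpotent derivation $D$ satisfies $D^\delta=0$.

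\subsection{Hochschild homology}

For a complex $M$ of $A$-bimodules, we write $H_i(A,M)$ for Hochschild homology. For a bimodule $M$, we write $H^i_c(A,M)$ for the cohomology of the complex of \emph{finitely supported} Hochschild cochains relative to $S$. These are the cochains which vanish on all but finitely many of the spaces $e_{x_0}Ae_{x_1}\otimes\cdots\otimes e_{x_{i-1}}Ae_{x_i}$.

The minimal graded bimodule resolution of $\Lambda$ gives an equivariant resolution
\[0\to P_2\to P_1\to P_0\to A\to0,\]
in which each $P_i$ is a sum of finitely many free $\pi$-orbits of bimodules $Ae_x\otimes e_yA$. Thus every bimodule $M$ has finite projective dimension, and $H_i(A,M)$, $H^i_c(A,M)$, and $\HH^i(A)$ vanish for $i>2$. Moreover
\[C:=A^*\otimes_{A^\en}P_\bullet\]
is a complex of finitely generated free $k\pi$-modules in degrees $0,1,2$, and
\begin{equation}\label{eq:C}
\begin{gathered}
H_i(C)=H_i(A,A^*),\qquad H_i(C)^*=\HH^i(A),\\
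H^i(\Hom_{k\pi}(C,k\pi))=H^i_c(A,A).
\end{gathered}
\end{equation}
Let $A^!$ correspond to $\mathbb{R}\!\Hom_{\Lambda^\en}(\Lambda,\Lambda^\en)$. It is the inverse of $A^*$ for the derived tensor product. It is represented by the finitely supported dual of the bar resolution, so automorphisms of $A$ which permute the $e_x$ act on it. We have natural isomorphisms
\begin{equation}\label{eq:vdb}
H_i(A,A^!\dert_AM)\cong H_c^{-i}(A,M).
\end{equation}

\subsection{Group cohomology}

Let $p$ be an odd prime and $G=\langle\rho\rangle$ a cyclic group of order $p$. Its Tate cohomology ring is
\[\tH^*:=\tH^*(G,\F_p)=\F_p[t^{\pm1},\varepsilon]/(\varepsilon^2),\qquad\deg\varepsilon=1,\quad\deg t=2,\]
where $t$ is the Bockstein of $\varepsilon$. For an $\F_pG$-module $V$, the norm is $(\rho-1)^{p-1}$. Multiplication by $\varepsilon$ from odd to even degrees is induced, up to sign, by $\sum_ii\rho^i=-\rho(\rho-1)^{p-2}$. This gives the following.

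\begin{lemma}\label{lem:tate}
If $(\rho-1)^{p-2}V=0$, then $\tH^{2i}(G,V)=V^G$ and $\varepsilon\cdot\tH^{2i+1}(G,V)=0$ for all $i$.
\end{lemma}

We will also use a theorem from geometric group theory, in the following special case.

\begin{theorem}[Bowditch \cite{bo}]\label{thm:bowditch}
Let $k$ be a field and $\pi$ a finitely presented group containing an element of infinite order. If $H^2(\pi,k\pi)$ contains a one-dimensional $\pi$-invariant subspace, then $\pi$ has a subgroup of finite index which is the fundamental group of a closed aspherical surface.
\end{theorem}

In this situation $H^2(\pi,\Z\pi)\cong\Z$ and $H^2(\pi,k\pi)=H^2(\pi,\Z\pi)\otimes k$, by Shapiro's lemma and Poincar\'e duality. Hence $\pi$ acts on $H^2(\pi,k\pi)$ by signs.

\section{A Frobenius map on Hochschild homology}

In this section $k=\overline{\F}_p$ with $p$ odd, and $A$ is a covering of $\Lambda$. We construct an injective map from $H_0(A,M)$ to the Tate cohomology of a complex which computes $H_*(A,M^{\otimes p})$.

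Let $\mathbb B$ be the bar resolution of $A$ relative to $S$. For a bimodule $M$, consider the cyclic tensor product of $p$ factors
\[X(M):=\big((M\otimes_A\mathbb B)\otimes_A\cdots\otimes_A(M\otimes_A\mathbb B)\big)\otimes_{A^\en}A.\]
It is functorial in the pair $(A,M)$, and its homology is $H_*(A,M^{\otimes p})$, which is bounded. The group $G$ acts on $X(M)$ by rotating the factors, with Koszul signs. The Tate hypercohomology
\[\Theta^*(M):=\tH^*(G,X(M))\]
is a graded $\tH^*$-module. An element $f\in e_xMe_x$ gives a $G$-invariant $0$-cycle $f^{\otimes p}$, and so a class $[f^{\otimes p}]\in\Theta^0(M)$.

\begin{proposition}\label{prop:frob}
Let $M$ be an $A$-bimodule.
\begin{enumerate}[\rm(a)]
\item There is a natural additive map $F:H_0(A,M)\to\Theta^0(M)$ which sends the class of $f\in e_xMe_x$ to $[f^{\otimes p}]$. It satisfies $F(c\xi)=c^pF(\xi)$ for scalars $c$.
\item $F$ is injective.
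\item If $M=A^*$ and $\xi\neq0$, then $\varepsilon F(\xi)\neq0$.
\end{enumerate}
Part {\rm(a)} also holds over the ground ring $k[s]$, for bimodules over $A\otimes k[s]$ which are flat over $k[s]$.
\end{proposition}

For part (b) we first need an exactness property.

\begin{lemma}\label{lem:les}
A short exact sequence $0\to M'\to M\to M''\to0$ of bimodules gives a long exact sequence of $\tH^*$-modules
\[\cdots\to\Theta^i(M')\to\Theta^i(M)\to\Theta^i(M'')\to\Theta^{i+1}(M')\to\cdots.\]
\end{lemma}

\begin{proof}
Filter $X(M)$ by the number of factors which lie in $M'$. The outer subquotients are $X(M')$ and $X(M'')$. The others are sums of cyclic tensor products indexed by non-constant words of length $p$ in $M'$ and $M''$, and $G$ permutes these words freely. So they are induced from the trivial group. As their homology is bounded, their Tate cohomology vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:frob}]
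(a) Let $P$ be a projective bimodule. Then $X(P)$ has homology only in degree $0$, where it is the underived cyclic tensor power of $P$. In this module $f\mapsto f^{\otimes p}$ is additive modulo norms, and $(af)^{\otimes p}=(fa)^{\otimes p}$ for $a\in e_xAe_y$ and $f\in e_yPe_x$. So $F$ is well defined for $P$. In general, take a projective presentation $P'\to P\to M\to0$. Then $H_0(A,M)$ is the cokernel of $H_0(A,P')\to H_0(A,P)$, and $X(P')\to X(M)$ is zero. Thus $F$ descends to $M$. The same argument works over $k[s]$.

(b) Consider the $\tH^*$-linear extension
\begin{equation}\label{eq:Fext}
H_0(A,M)\otimes_{\F_p}\tH^*\to\Theta^*(M)
\end{equation}
of $F$. Suppose first that $M=A\otimes_SV\otimes_SA$ is projective, and choose a basis of $V\otimes_SA$ adapted to the idempotents. Then $H_0(X(M))$ is the permutation module on the closed words of length $p$ in this basis. The words fixed by $G$ are the $p$th powers of the basis elements of $\bigoplus_xe_x(V\otimes_SA)e_x=H_0(A,M)$. Since $k$ is perfect, \eqref{eq:Fext} is bijective. By Lemma \ref{lem:les} and induction on the projective dimension, \eqref{eq:Fext} is then bijective whenever $H_i(A,M)=0$ for all $i>0$.

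For general $M$, take exact sequences
\[0\to K\to P\to M\to0\quad\mbox{and}\quad0\to L\to P'\to K\to0\]
with $P$ and $P'$ projective. We have $H_i(A,L)\cong H_{i+2}(A,M)=0$ for $i>0$, so \eqref{eq:Fext} is bijective for $P$, $P'$, and $L$. Lemma \ref{lem:les} gives an exact sequence of $\tH^*$-modules
\[H_0(A,K)\otimes\tH^*\to\Theta^*(K)\to H_1(A,K)\otimes\tH^{*+1}\to0.\]
Since $\tH^1=\varepsilon\tH^0$, we obtain
\[\Theta^0(K)=F(H_0(A,K))+\varepsilon\,\Theta^{-1}(K).\]
The second summand maps to zero in $\Theta^0(P)$, because $\varepsilon\tH^{-1}=0$. So the kernel of $\Theta^0(P)\to\Theta^0(M)$ is the image of $F(H_0(A,K))$. This proves that $F$ is injective for $M$.

(c) The obstruction to lifting $A$, with its idempotents, to a flat algebra over the Witt vectors $W_2(k)$ lies in $\HH^3(A)=0$. Choose a lift. Its dual lifts $A^*$, so $X(A^*)$ lifts to a complex of free $W_2(k)$-modules with a $G$-action. Let $\beta$ be the resulting Bockstein operator on $\Theta^*(A^*)$. Each cycle $f^{\otimes p}$ lifts to an invariant cycle, so $\beta F(\xi)=0$. Therefore $\beta(\varepsilon F(\xi))=tF(\xi)$, which is nonzero by (b).
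\end{proof}

\section{Centres and derivations of coverings}\label{sec:der}

We now combine the Frobenius map with the Calabi-Yau property. In this section $k=\overline{\F}_p$, and $A$ is the covering given by a connected grading, possibly by the trivial group. We assume that
\[(A^*)^{\otimes m}\cong A_\phi[n]\]
for an even integer $n$ and an automorphism $\phi$ of $A$ which permutes the $e_x$. We also assume that
\[p>m,\qquad p>3\delta+2,\qquad p+1=mj\mbox{ for an integer }j.\]
Put $\psi=\phi^j$ and $b=nj-2$, which is even. Then $(A^*)^{\otimes p}\cong A^!\dert_AA_\psi[nj]$. So \eqref{eq:vdb} gives
\begin{equation}\label{eq:sector}
H_{b+i}\big(A,(A^*)^{\otimes p}\otimes_AA_\theta\big)\cong H_c^{2-i}(A,A_{\psi\theta})
\end{equation}
for every automorphism $\theta$ permuting the $e_x$. These groups vanish unless $0\le i\le2$. Taking $\theta=1$ gives the homology of $X(A^*)$. Since $H_0(A,A^*)^*=Z(A)\ne0$, Proposition \ref{prop:frob}(b) has the following consequence.

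\begin{lemma}\label{lem:nonzero}
We have $H^i_c(A,A_\psi)\ne0$ for some $i\le2$.
\end{lemma}

\subsection{Twisted centres}

The next result is clear when the quiver of $\Lambda$ is acyclic.

\begin{proposition}\label{prop:centre}
\begin{enumerate}[\rm(a)]
\item We have $Z(A)=k$.
\item If $A=\Lambda$ and $\theta$ is a non-inner automorphism fixing each $e_i$, then $H^0_c(\Lambda,\Lambda_\theta)=0$.
\end{enumerate}
\end{proposition}

We deduce it from the following lemma.

\begin{lemma}\label{lem:normal}
Let $g$ be an automorphism of $A$ fixing each $e_x$. Suppose that $y\in\widehat A$ satisfies $y^2=0$, $g(y)=cy$ for some $c\in k^\times$, and $ya=g(a)y$ for all $a\in A$. Then $y=0$.
\end{lemma}

\begin{proof}
Define an algebra $B=A\oplus A\tau$ and a $B$-bimodule $M=A^*\oplus A^*\tau$ by
\[\tau^2=0,\qquad\tau a=g(a)\tau,\qquad\tau f=c\,(f\circ g^{-1})\tau\]
for $a\in A$ and $f\in A^*$. We have $yf=c\,(f\circ g^{-1})y$ in $A^*$. So $\tau\mapsto y$ defines a morphism of pairs $(B,M)\to(A,A^*)$. Grade $B$ and $M$ by the exponent of $\tau$. Let $X'$ be the degree $p$ part of the complex $X(M)$, formed over $B$. We obtain a $G$-equivariant chain map $X'\to X(A^*)$.

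As a complex of $A$-bimodules, the $p$th derived tensor power of $M$ over $B$ is $(A^*)^{\otimes p}\otimes_AB$. We compute its Hochschild homology over $B$ from the resolution of $B$ with terms $B\otimes_A(A\tau)^{\otimes i}\otimes_AB$. Only $i=p-1$ and $i=p$ contribute in degree $p$, and each contributes
\[H_{*-i}\big(A,(A^*)^{\otimes p}\otimes_AA_{g^p}\big).\]
By \eqref{eq:sector}, the homology of $X'$ lies in degrees at least $b+p-1$, and that of $X(A^*)$ lies in degrees at most $b+2$. Hence $X'\to X(A^*)$ is zero in the derived category of $kG$-modules.

For $f\in e_xA^*e_x$, this map sends the invariant cycle $(f\tau)^{\otimes p}$ to $(fy)^{\otimes p}$. So $F(fy)=0$, and $fy$ is zero in $H_0(A,A^*)$ by Proposition \ref{prop:frob}(b). Pairing with $1\in Z(A)$ gives $f(y)=0$. As $f$ and $x$ were arbitrary, $y=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:centre}]
Suppose that $y=(y_x)\in\widehat A$ satisfies $ya=g(a)y$ for all $a$, where $g$ fixes each $e_x$. Reducing this equation modulo $J^2$ shows that, for the two ends $x,x'$ of an arrow, $y_x$ is a unit if and only if $y_{x'}$ is. As $A$ is connected, $y$ is a unit or is nilpotent. Suppose that $y$ is a nonzero nilpotent eigenvector of $g$, and let $y^l$ be its last nonzero power. Then $y^l$ and $g^l$ contradict Lemma \ref{lem:normal}.

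Taking $g=1$, we see that every nonzero central element is a unit. Subtracting a scalar from a central element makes one of its entries a non-unit, so (a) follows. For (b), take $g=\theta^{-1}$. The space of solutions $y$ is $H^0_c(\Lambda,\Lambda_\theta)$, and it is stable under $g$. If it is nonzero, it contains an eigenvector. This must be a unit, so $\theta$ is inner.
\end{proof}

\subsection{Nilpotent derivations}

In this subsection we assume in addition that $\phi$ has finite order and fixes each $e_x$.

\begin{theorem}\label{thm:key}
Suppose that $H^0_c(A,A_\psi)=0$.
\begin{enumerate}[\rm(a)]
\item There is an injective additive $\pi$-equivariant map
\[\overline F:H_0(A,A^*)\to H_b(X(A^*)).\]
\item Every nilpotent derivation of $A$ which commutes with $\phi$ is inner.
\end{enumerate}
\end{theorem}

For the proof we need to control the action of $G$ on homology. Let $D$ be a nilpotent derivation commuting with $\phi$, and let $R=k[s]$. Since $D^\delta=0$ and $p>2\delta$, the formula $g=\exp(sD)$ defines an automorphism of $A_R:=A\otimes R$, and $g^p=1$. Put
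\[M=(A^*\otimes R)_g,\]
and let $X_R$ be the complex $X(M)$ formed over the ground ring $R$.

\begin{lemma}\label{lem:rotation}
We have $H_*(X_R)\cong H_*(X(A^*))\otimes R$ as $R$-modules. The element $(\rho-1)^{3\delta}$ annihilates both $H_*(X_R)$ and $H_*(X(A^*))$.
\end{lemma}

\begin{proof}
By the analogue of \eqref{eq:commute} for $A_R$, we have $M^{\otimes p}\cong(A^*)^{\otimes p}\otimes R$. This gives the first assertion. It is enough to prove the second for $X_R$, since the case $D=0$ then gives it for $X(A^*)$.

Put $U=M^{\otimes m}$, $V=M^{\otimes(p-m)}$, and $\gamma=\phi g^m$. Up to even shifts we have
\[U\cong(A_R)_\gamma\quad\mbox{and}\quad V\cong A^!\dert_A(A_R)_{\psi\gamma^{-1}}.\]
The rotation $\rho^m$ is the composite of two maps. The first is the natural cyclicity isomorphism
\[H_*(A_R,U\dert V)\to H_*(A_R,V\dert U).\]
The second is induced by an isomorphism $\iota:V\dert U\to U\dert V$ in the derived category.

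As $\gamma$ commutes with $\psi$, it acts on the above model of $V$. This action gives another isomorphism $\iota_0:V\dert U\to U\dert V$. With $\iota_0$ in place of $\iota$, the composite is the natural action $\gamma_*$ of $\gamma^{\pm1}$ on $H^*_c(A,A_\psi)\otimes R$, the sign depending only on conventions. The complex $U\dert V$ is invertible, so its automorphism group is $Z(A_R)^\times$. This is $k^\times$ by Proposition \ref{prop:centre}(a). Hence $\iota$ is a scalar multiple of $\iota_0$, and
\[\rho^m=c\,\gamma_*\quad\mbox{for some }c\in k^\times.\]

Write $\phi=\phi_s\phi_u$ with commuting factors, where $\phi_s$ has order prime to $p$ and $\phi_u$ has $p$-power order. Then $\gamma=\phi_s\gamma_u$, where $\gamma_u=\phi_ug^m$ satisfies $(\gamma_u-1)^\delta=0$. A cochain of degree at most $2$ involves at most three spaces $e_xAe_y$, so $(\gamma_{u*}-1)^{3\delta}=0$. In particular $\gamma_{u*}^p=1$. The operator $c\,\phi_{s*}$ commutes with $\gamma_{u*}$ and has order prime to $p$, while $\rho^{mp}=1$. Therefore $c\,\phi_{s*}=1$ and $\rho^m=\gamma_{u*}$. As $\rho^m$ generates $G$, the assertion follows.
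\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
(a) Write $X=X(A^*)$. By \eqref{eq:sector} and our hypothesis, $X$ has homology only in degrees $b$ and $b+1$. Truncation gives an exact sequence
\[\tH^{b+1}(G,H_{b+1}(X))\to\Theta^0(A^*)\to\tH^b(G,H_b(X)).\]
Lemma \ref{lem:tate} applies by Lemma \ref{lem:rotation}, as $3\delta\le p-2$. Since $b$ is even, the right term is $H_b(X)^G$ and the left term is killed by $\varepsilon$. Let $\overline F$ be the composite of $F$ with the second map. It is equivariant by naturality. If $\overline F(\xi)=0$, then $F(\xi)$ comes from the left term, so $\varepsilon F(\xi)=0$. Hence $\xi=0$ by Proposition \ref{prop:frob}(c).

(b) Suppose that $D$ is not inner, and consider the exact sequence
\[0\to M\xrightarrow{s}M\to A^*\to0.\]
Its connecting map, followed by reduction modulo $s$, is a map
\[H_1(A,A^*)\to H_0(A_R,M)\to H_0(A,A^*).\]
Up to sign this is the cap product with $D$. Its composite with $1\in Z(A)=H_0(A,A^*)^*$ is the nonzero class of $D$ in $\HH^1(A)=H_1(A,A^*)^*$. So there is $\eta\in H_0(A_R,M)$ such that $s\eta=0$ and the reduction $\xi\in H_0(A,A^*)$ of $\eta$ is nonzero.

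The homology of $X_R$ starts in degree $b$. So, as in (a), the class $F(\eta)$ has an image $\overline F(\eta)$ in
\[\tH^b(G,H_b(X_R))=H_b(X_R)^G.\]
By Lemma \ref{lem:rotation}, this is a submodule of a free $R$-module. But $s^pF(\eta)=F(s\eta)=0$, so $\overline F(\eta)=0$. The specialization $X_R\to X$ at $s=0$ sends $\overline F(\eta)$ to $\overline F(\xi)$. Thus $\overline F(\xi)=0$, which contradicts (a).
\end{proof}

\section{Gradings and surface groups}

This section deals with twists which come from gradings. If $\Lambda$ is graded by $\pi$ and $\lambda:\pi\to k^\times$ is a character, we also write $\lambda$ for the automorphism which multiplies $\Lambda_g$ by $\lambda(g)$.

\begin{theorem}\label{thm:surface}
Fix $\delta$, $m$, and an even integer $n$. There is an integer $N\ge1$ such that the following holds for all sufficiently large primes $p\equiv-1\pmod{mN}$. Let $\Lambda$ be an algebra of dimension $\delta$ over $k=\overline{\F}_p$ with $\gldim\Lambda\le2$ and a connected $\Z^r$-grading, where $r\ge1$. If
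\[(\Lambda^*)^{\otimes m}\cong\Lambda_\lambda[n]\]
for a character $\lambda$ of $\Z^r$, then $\lambda^{2(p+1)/m}=1$.
\end{theorem}

\subsection{A universal covering}\label{ss:universal}

We use the standard universal group of a grading; compare \cite{mp,crs}. Among all gradings of $\Lambda$ whose components refine those of the given $\Z^r$-grading, choose one with the largest number of components. Define a finite $2$-complex $Y$ as follows:
\begin{enumerate}[$\bullet$]
\item the vertices are the indices $i$;
\item there is an edge $i\to j$ for each component contained in $e_i\Lambda e_j$;
\item there is a triangle for each triple of components $U,V,W$ with $0\ne UV\subseteq W$.
\end{enumerate}
Choose a spanning tree, and let $\pi$ be the fundamental group of $Y$. Each component determines an element of $\pi$, and this gives a connected $\pi$-grading with the same components. Let $A$ be its covering. Since the universal cover of $Y$ is simply connected, $A$ has the following property.

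\begin{enumerate}
\item[$(*)$] Let $c(x,y)\in k$ be defined whenever $e_xAe_y\ne0$. If $c(x,y)+c(y,z)=c(x,z)$ whenever $e_xAe_yAe_z\ne0$, then $c(x,y)=u(x)-u(y)$ for some function $u$.
\end{enumerate}

The $\Z^r$-grading gives a surjection $\pi\to\Z^r$, and we regard $\lambda$ as a character of $\pi$. This changes the automorphism $\lambda$ only by an inner one.

\begin{lemma}\label{lem:z}
There is a central element $z\in\pi$ such that $(\Lambda^*)^{\otimes m}\cong\Lambda_\lambda(z)[n]$ as complexes of graded bimodules, where $\Lambda_\lambda(z)$ is $\Lambda_\lambda$ with its generator placed in degree $z$. Moreover $z$ has word length at most $m+n$ in the degrees of the components.
\end{lemma}

\begin{proof}
The only homology $H$ of $(\Lambda^*)^{\otimes m}$ is a graded bimodule, which is isomorphic to $\Lambda_\lambda$ if we forget the grading. So it has a generator $h=\sum h_i$ with $h_i\in e_iHe_i$ and $ha=\lambda(a)h$ for all $a\in\Lambda$. Let $z_i$ be the degree of the one-dimensional space $e_i(H/JH)e_i$.

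Let $a\in e_i\Lambda_ge_j$ be a homogeneous arrow. Comparing the degrees of $h_ia=\lambda(a)h_j$ modulo $J^2H$ gives $z_ig=gz_j$. The same equation then holds for the degree $g$ of every component in $e_i\Lambda e_j$. Using the spanning tree, we see that all $z_i$ are equal to one central element $z$. The part of $h$ in degree $z$ is again a generator satisfying the same relations, and this gives the isomorphism. Finally, the bar construction computes $H$ from tensor products of $m+n$ factors $\Lambda$ or $\Lambda^*$, which bounds the length of $z$.
\end{proof}

The maximality of the grading has the following consequence.

\begin{lemma}\label{lem:hh1}
If $Z(A)=k$ and every nilpotent derivation of $A$ is inner, then $\HH^1(A)=0$.
\end{lemma}

\begin{proof}
Let $\g$ be the Lie algebra of derivations of $A$, and $\overline\g$ its image in the endomorphisms of $J/J^2$. Put $\mathfrak r_x=\rad(e_xAe_x)$ and $\mathfrak r=\prod_x\mathfrak r_x$. The semisimple and nilpotent parts of a derivation are derivations.

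If $\ad y$ is nilpotent, then the residue of $y_x$ in $k$ is independent of $x$, as one sees on $J/J^2$. So the nilpotent derivations are exactly the elements of $\ad\mathfrak r$, and these form the kernel of $\g\to\overline\g$. Since $Z(A)=k$, the map $\ad$ is injective on $\mathfrak r$. Moreover $\overline\g$ acts by semisimple operators on each finite dimensional space $e_x(J/J^2)e_y$. A Lie algebra of semisimple operators is abelian, so $\overline\g$ is abelian.

We first split $\g\to\overline\g$. Let $\mathfrak t_0$ be a maximal commuting set of semisimple derivations. It is a subspace, and it embeds in $\overline\g$. Decompose each $e_xAe_y$ into weight spaces for $\mathfrak t_0$. For $D\in\g$, let $D^0$ be the part of $D$ which preserves weights. This is a derivation commuting with $\mathfrak t_0$, and it has the same image as $D$ in the abelian Lie algebra $\overline\g$. Its semisimple part also has this image, and lies in $\mathfrak t_0$ by maximality. Thus $\mathfrak t_0\cong\overline\g$.

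Next we make the splitting equivariant. For each $x$, let $\g_x$ be the quotient of $\g$ by the ideal $\ad\prod_{x'\ne x}\mathfrak r_{x'}$. Then $\g$ is the fibre product of the Lie algebras $\g_x$ over $\overline\g$, and each $\g_x\to\overline\g$ splits. Choose a splitting for one $x$ in each $\pi$-orbit, and transport it by the free action of $\pi$. Together these give a $\pi$-equivariant splitting of $\g\to\overline\g$. Its image $\mathfrak t$ is abelian and $\pi$-stable, and $\g=\mathfrak t\oplus\ad\mathfrak r$.

Now identify $e_i\Lambda_ge_j$ with $e_{(1,i)}Ae_{(g,j)}$, and give degree $(w,g)$ to its generalized weight space of weight $w\in\mathfrak t^*$. This is a grading of $\Lambda$ by $\mathfrak t^*\rtimes\pi$ which refines the chosen one. By maximality, each $D\in\mathfrak t$ has a single eigenvalue $c(x,y)$ on each nonzero $e_xAe_y$. By $(*)$, the semisimple part of $D$ is inner. Its nilpotent part is inner by assumption. So all derivations are inner.
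\end{proof}

\subsection{The orientation character}

We can now prove the main result of this section.

\begin{proof}[Proof of Theorem \ref{thm:surface}]
The group $\pi$ of Section \ref{ss:universal} has at most $\delta$ generators, and its relations have length at most $3$. By Lemma \ref{lem:z}, only finitely many pairs $(\pi,z)$, with their generating sets, can occur for given $\delta$, $m$, and $n$. This list does not depend on $p$. Choose $N$ such that, for each pair in the list, either $z^N=1$ or $z^i$ has word length greater than $3$ for all $i\ge N$.

Let $p\equiv-1\pmod{mN}$ be larger than $mN$ and $3\delta+2$, and put $j=(p+1)/m$. Then $j$ is a positive multiple of $N$. By Lemma \ref{lem:z}, Section \ref{sec:der} applies to $A$, where $\phi$ is the composite of $\lambda$ with the covering transformation $z^{\pm1}$. By Lemma \ref{lem:nonzero}, there is a nonzero cochain of degree at most $2$ with values in $A_{\phi^j}$. Such a cochain expresses $z^j$ as a word of length at most $3$. Hence $z^N=1$.

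The automorphism $\lambda$ of $A$ is conjugation by the unit $(\lambda(g))_{(g,i)}\in\widehat A$. So $A_\lambda$ is isomorphic to $A$, with the action of $\pi$ multiplied by the character $\lambda^{\pm1}$. Consequently
\begin{equation}\label{eq:character}
H_b(X(A^*))\cong H^2_c(A,A)\otimes\lambda^{\pm j}
\end{equation}
as $k\pi$-modules, where $b=nj-2$. Forgetting the action of $\pi$, we have $(A^*)^{\otimes mN}\cong A[nN]$. We apply Section \ref{sec:der} again, now with the data $(mN,nN,1)$ in place of $(m,n,\phi)$.

By Proposition \ref{prop:centre}(a), we have $Z(A)=k$. Since $\pi$ is infinite, no nonzero central element is finitely supported, so $H^0_c(A,A)=0$. Theorem \ref{thm:key}(b) and Lemma \ref{lem:hh1} now give $\HH^1(A)=0$. By \eqref{eq:C}, the module $H_0(C)$ is the trivial module $k$, and $H_1(C)=0$. So $C$ is the beginning of a free resolution
\[\cdots\to C_3\to C_2\to C_1\to C_0\to k\to0\]
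over $k\pi$, and we have an exact sequence
\[0\to H^2(\pi,k\pi)\to H^2_c(A,A)\to\Hom_{k\pi}(C_3,k\pi).\]

By Theorem \ref{thm:key}(a), $H_b(X(A^*))$ contains a nonzero $\pi$-invariant element. By \eqref{eq:character}, $H^2_c(A,A)$ therefore contains a line on which $\pi$ acts by $\lambda^{\mp j}$. As $\pi$ is infinite, a product of copies of $k\pi$ contains no invariant line. So our line lies in $H^2(\pi,k\pi)$. The group $\pi$ is finitely presented and maps onto $\Z^r$, so Theorem \ref{thm:bowditch} applies. Hence $\pi$ acts on the line by signs, and $\lambda^{2j}=1$.
\end{proof}

\section{Removing the twist}

We return to an algebraically closed field $k$ of any characteristic, and assume \eqref{eq:cy}. Let $\Aut_S\Lambda$ be the algebraic group of automorphisms fixing each $e_i$. It contains the torus $T_0$ of conjugations by the units $\sum t_ie_i$. The inner automorphisms in $\Aut_S\Lambda$ form a closed normal subgroup, which acts on $J/J^2$ through $T_0$.

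\subsection{The unipotent part}

\begin{proposition}\label{prop:unipotent}
If $k$ has characteristic $0$, then the unipotent part of $\phi$ is inner.
\end{proposition}

\begin{proof}
Write $\phi=\phi_s\exp D$ for the Jordan decomposition, so that $D$ is a nilpotent derivation commuting with $\phi$. Suppose that $\exp D$ is not inner. Then neither is $D$.

There is a finitely generated subring $R\subset k$ over which the following are defined: the algebra $\Lambda$ with its quiver, its bimodule resolution, the maps $\phi_s$ and $D$, an eigenbasis of $\phi_s$, and the isomorphism \eqref{eq:cy}. After localizing $R$, these data specialize to all geometric fibres. As being inner is a constructible condition, we may also assume that $D$ and $\exp D$ are not inner in any fibre.

The ring $R$ has maximal ideals of every sufficiently large residue characteristic. So, by Dirichlet's theorem, we can pass to a fibre over $\overline{\F}_p$ with $p$ large and $p+1=mj$. In this fibre $\phi_s$ has order prime to $p$, and $\exp D$ has order $p$. As $j$ is prime to $p$, the automorphism $\exp D$ is a power of $\psi=\phi^j$. Thus $\psi$ is not inner, and $H^0_c(\Lambda,\Lambda_\psi)=0$ by Proposition \ref{prop:centre}(b). Theorem \ref{thm:key}(b), for the trivial grading, now shows that $D$ is inner. This is a contradiction.
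\end{proof}

\subsection{Generic relations}

Call the twist \emph{quasi-unipotent} if $\phi^l\theta$ is unipotent on $J/J^2$ for some $l\ge1$ and $\theta\in T_0$. In this case $\phi^l\theta$ is unipotent on $\Lambda$. The condition does not depend on the choices made in \eqref{eq:cy}.

\begin{proposition}\label{prop:quasi}
The twist is always quasi-unipotent.
\end{proposition}

To prove this, we deform $\Lambda$ to an algebra defined over a rational function field. Let $T$ be a torus in $\Aut_S\Lambda$. Choose a presentation of $\Lambda$ by a quiver $Q$ and a minimal set of relations, where the arrows and relations are eigenvectors for $T$. We may assume that each relation is a combination of paths of lengths between $2$ and $\delta$.

Replace each relation by the combination of all such paths having the same source, target, and $T$-weight, with independent indeterminates $v=(v_1,v_2,\ldots)$ as coefficients. Let $\OO$ be the localization of $\Z[v]$ at the kernel of the map $\Z[v]\to k$ given by the original coefficients. Its fraction field is $K=\Q(v)$. Let $\Lambda_\OO$ be the quotient of $\OO Q$ by the new relations and the paths of length $\delta+1$. Then $\Lambda_\OO\otimes_\OO k=\Lambda$. Put $\Lambda_K=\Lambda_\OO\otimes_\OO K$.

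\begin{lemma}\label{lem:generic}
The algebra $\Lambda_K$ has dimension $\delta$ and global dimension at most $2$, and it is twisted fractionally Calabi-Yau. If its twist is quasi-unipotent over $\overline K$, then so is the twist of $\Lambda$.
\end{lemma}

\begin{proof}
We use an argument of Golod-Shafarevich type. Let $\mathsf C$ and $\mathsf C'$ be the Cartan matrices of $\Lambda$ and $\Lambda_K$. By semicontinuity $\mathsf C'\le\mathsf C$ entrywise. In particular the paths of length $\delta$ vanish in $\Lambda_K$, so the new relations generate the ideal of relations modulo its products with the arrows. For each simple right module $S_i$ we therefore have an exact sequence
\[0\to L_i\to\bigoplus_{r:i\to j}e_j\Lambda_K\to\bigoplus_{a:i\to j}e_j\Lambda_K\to e_i\Lambda_K\to S_i\to0,\]
where $r$ runs over the relations and $a$ over the arrows. Let $\mathsf E_{ij}$ be the Kronecker symbol, minus the number of arrows $i\to j$, plus the number of relations $i\to j$. Let $\mathsf L$ be the matrix whose rows are the dimension vectors of the $L_i$. Then $\mathsf E\mathsf C'=1+\mathsf L$. Also $\mathsf E\mathsf C=1$, since $\gldim\Lambda\le2$. Hence
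\[\mathsf C'=\mathsf C+\mathsf C\mathsf L\ge\mathsf C+\mathsf L.\]
So $\mathsf L=0$ and $\mathsf C'=\mathsf C$. Thus $\gldim\Lambda_K\le2$, and $\Lambda_\OO$ is free over $\OO$.

The three-term bimodule complex of the presentation resolves $\Lambda_\OO$, because it does so on the special fibre. Hence $\Hom_\OO(\Lambda_\OO,\OO)^{\otimes m}$ is a perfect complex of $\OO$-modules whose formation commutes with base change. By \eqref{eq:cy}, it is isomorphic to $H[n]$ for a bimodule $H$ which is free over $\OO$. Choose elements $h_i\in e_iHe_i$ which generate the top of the special fibre. By Nakayama's lemma and a comparison of ranks, $\sum h_i$ is a free generator of $H$ on either side. So $H\cong(\Lambda_\OO)_\Phi$ for an automorphism $\Phi$ fixing each $e_i$, and $\Phi$ specializes to a twist of $\Lambda$.

Finally, suppose that $\Phi^l$ has the single eigenvalue $t_i/t_j$ on the space of arrows $i\to j$, for some $t_i\in\overline K^\times$. These eigenvalues and their inverses are integral over $\OO$. Since $Q$ is connected, we can normalize the $t_i$ to be units in the integral closure of $\OO$. They then specialize to $k^\times$, so the twist of $\Lambda$ is quasi-unipotent.
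\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quasi}]
Suppose that there is a counterexample of dimension $\delta$. Among all such counterexamples, over all algebraically closed fields, choose $\Lambda$ so that a maximal torus $T\supseteq T_0$ of $\Aut_S\Lambda$ has the largest possible dimension. Form $\Lambda_K$ using $T$, and write $\Lambda'=\Lambda_K\otimes_K\overline K$. By Lemma \ref{lem:generic}, $\Lambda'$ is again a counterexample. The split torus with the same character group as $T$ acts faithfully on $\Lambda_K$. We denote it again by $T$. By our choice, it is a maximal torus of $\Aut_S\Lambda'$.

Choose a spanning tree in $Q$, and let $T_1\subset T$ be the subgroup fixing its arrows. Then $T=T_0\times T_1$. So $T_1$ is a split torus, and it maps isomorphically onto a maximal torus of $\Aut_S\Lambda'$ modulo inner automorphisms. Its character group $\Z^r$ gives a connected grading of $\Lambda_K$.

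Modulo inner automorphisms, the twist of $\Lambda'$ is central by \eqref{eq:commute}, and it is semisimple by Proposition \ref{prop:unipotent}. A central semisimple element of a connected algebraic group lies in every maximal torus. So, after replacing $(m,n)$ by a multiple, the twist is represented by a unique element $\lambda\in T_1(\overline K)$. By uniqueness $\lambda$ is Galois invariant, so $\lambda\in T_1(K)$. By the Noether-Deuring theorem,
\[(\Lambda_K^*)^{\otimes m}\cong(\Lambda_K)_\lambda[n]\]
holds over $K$. Since the twist is not quasi-unipotent, $\lambda$ has infinite order. Thus $r\ge1$, and $\lambda(w)^2\ne1$ for some $w\in\Z^r$.

Now specialize the indeterminates to rational numbers. For a sufficiently general choice we obtain a $\Z^r$-graded $\Q$-algebra with the same quiver, of dimension $\delta$ and global dimension at most $2$, which satisfies the same isomorphism. Its twist is a character $\lambda:\Z^r\to\Q^\times$ with $c:=\lambda(w)\ne\pm1$. All of this reduces modulo almost every prime. By Theorem \ref{thm:surface} and Dirichlet's theorem, there are infinitely many primes $p$ with $c^{2(p+1)}\equiv1\pmod p$. But $c^{p+1}\equiv c^2\pmod p$, as $c$ is rational. So $c^4\equiv1$ modulo infinitely many primes. This forces $c=\pm1$, a contradiction.
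\end{proof}

\subsection{Proofs of the main results}\label{ss:final}

\begin{proof}[Proof of Theorem A]
As $\Lambda/\rad\Lambda$ is separable, extending scalars to an algebraic closure preserves the global dimension. The bimodule $H$ with $(\Lambda^*)^{\otimes m}\cong H[n]$ is invertible, and we must show that some tensor power of $H$ is isomorphic to $\Lambda$. By the Noether-Deuring theorem this can be checked after extending scalars. It is invariant under Morita equivalence, and it can be checked on each block. So we may assume that we are in the situation of this section.

By Proposition \ref{prop:quasi}, after passing to a power and changing $\phi$ by an inner automorphism, we may assume that $\phi$ is unipotent. In positive characteristic $\phi$ then has finite order. In characteristic $0$ it is inner by Proposition \ref{prop:unipotent}.
\end{proof}

\begin{proof}[Proof of Theorem B]
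We may assume that $\Lambda$ is basic.

(a) By \cite[Theorem 1.1]{hi-cy}, $\Lambda$ is twisted fractionally Calabi-Yau, so Theorem A applies.

(b) Grant proved that a $d$-representation finite algebra is fractionally Calabi-Yau if and only if its preprojective algebra has a graded Nakayama automorphism of finite order \cite{gr}. So this follows from (a).

(c) By \cite[Theorem 6.10]{ke} (see also \cite{hi-qp}), $\Pi$ is the Jacobi algebra of a quiver with potential. It therefore has the standard complex of projective bimodules
\[P_3\to P_2\to P_1\to P_0\to\Pi\to0.\]
This is exact at $P_1$, $P_0$, and $\Pi$, and its projective part is self-dual under $\Hom_{\Pi^\en}(-,\Pi^\en)$. Since $\Pi$ is self-injective \cite{io}, this functor is exact. So the complex is also exact at $P_2$, and the kernel of its first map is
\[\Hom_{\Pi^\en}(\Pi,\Pi^\en)\cong\Hom_\Pi(\Pi^*,\Pi).\]
This is the inverse of the invertible bimodule $\Pi^*$. By (b), its $l$th tensor power is $\Pi$ for some $l\ge1$. Therefore $\Omega^{4l}_{\Pi^\en}(\Pi)\cong\Pi$.
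\end{proof}

\begin{remark}\label{rem:higher}
The bound on the global dimension is used in two essential ways. It forces the image of the Frobenius map into second cohomology, where Theorem \ref{thm:bowditch} is available. It also makes the relations freely deformable, and this gave us rational eigenvalues. In higher global dimension neither step is available, and we do not know whether the twist can always be removed.
\end{remark}

\end{document}
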